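\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\AW}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sect}[1]{\par\bigskip\centerline{#1}\nopagebreak\medskip\par}
\newcommand{\head}[1]{\par\medskip\textsc{#1}\ }
\newcommand{\pf}[1]{\par\smallskip\textit{#1}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\large A Short Proof of the Classification of Quasifinite Modules\\
over the Lie Algebras of Weyl Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Let $\WW(\G,n)$ be the Lie algebra of Weyl type attached to a subgroup
$\G$ spanning $\F^n$, where $\F$ is algebraically closed of
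characteristic zero. A short, self-contained proof is given of Su's
classification of the irreducible quasifinite modules and the uniformly
bounded modules when $\G=\Z$, and of all quasifinite modules when $\G$ is
not cyclic. The main step shows that root operators which commute have
product zero. The same argument covers every $\G$ and $n$, the central
extension, and modules which are neither irreducible nor weight modules.\par}

\sect{1. \ INTRODUCTION}

Fix an algebraically closed field $\F$ of characteristic zero, an integer
$n\ge1$, and an additive subgroup $\G$ of $\F^n$ which spans $\F^n$. We
view $R=\F[D_1,\dots,D_n]$ as the ring of polynomial functions on $\F^n$.
The \emph{generalized Weyl algebra} $\AW=\bigoplus_{\alpha\in\G}t^\alpha R$
has the product
\[
(t^\alpha f)(t^\beta g)=t^{\alpha+\beta}f(D+\beta)\,g(D)
\qquad(\alpha,\beta\in\G,\ f,g\in R).
\tag{1.1}
\]
Under the commutator it becomes the \emph{Lie algebra of Weyl type}
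$\WW=\WW(\G,n)$, graded by the spaces $\WW_\alpha=t^\alpha R$. For $n=1$
there is a central extension $\widehat\WW(\G,1)=\WW\oplus\F C$ [3,7], with
$C$ of degree zero, given by the cocycle
\[
\psi(t^\alpha[D]_\mu,t^\beta[D]_\nu)
=\delta_{\alpha,-\beta}(-1)^\mu\mu!\,\nu!\binom{\alpha+\mu}{\mu+\nu+1},
\tag{1.2}
\]
where $[D]_\mu=D(D-1)\cdots(D-\mu+1)$. We need to know only that $\psi$
vanishes on $\WW_\alpha\times\WW_\beta$ if $\alpha+\beta\ne0$ or
$\alpha=\beta=0$, and that $\psi(t^\alpha,t^{-\alpha})=\alpha$. The algebra
$\widehat\WW(\Z,1)$ is $\WW_{1+\infty}$.

A graded module $V=\bigoplus_{\gamma\in\G}V_\gamma$ is \emph{quasifinite}
if every $V_\gamma$ has finite dimension, \emph{uniformly bounded} if these
dimensions have a common bound, and \emph{trivial} if the action is zero.
The $D_i$ are not assumed to be diagonalizable. Irreducibility will be used
only in its weaker, graded sense. For $\G=\Z$, a \emph{highest} (resp.\
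\emph{lowest}) \emph{weight module} is one generated by a homogeneous
common eigenvector of the elements of degree zero which is killed by
$\WW_k$ for all $k>0$ (resp.\ $k<0$). The irreducible quasifinite modules
of this kind were classified by Kac and Radul [4].

Let $G=(G_1,\dots,G_n)$ be commuting $p\times p$ matrices. Take a graded
space whose component of degree $\beta$ has a basis $Y_\beta$, written as a
row of $p$ vectors. It carries two module structures [8,11], with $C$
acting as zero:
\begin{align*}
A_{p,G}:&\qquad (t^\alpha f)Y_\beta=Y_{\alpha+\beta}\,f(\beta+G),
\tag{1.3}\\
\overline A_{p,G}:&\qquad
(t^\alpha f)Y_\beta=-Y_{\alpha+\beta}\,f(-\alpha-\beta-G).
\tag{1.4}
\end{align*}
The first is an $\AW$-module. The second is its twist by the Lie
automorphism $-\tau$, where $\tau(t^\alpha f)=t^\alpha f(-D-\alpha)$ is an
anti-involution of $\AW$. For $p=1$ they are the \emph{modules of the
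intermediate series}. For $p>1$ they are reducible, since a common
eigenvector $\xi$ of the $G_i$ gives the submodule
$\bigoplus_\beta\F Y_\beta\xi$.

The following theorem is due to Su [8]. It parallels Mathieu's theorem for
the Virasoro algebra [6], and it has analogues for matrix differential
operators [9] and for $\WW_\infty$ [10].

\head{Theorem 1.1.}
{\it Let $V$ be a quasifinite module over $\WW(\G,n)$ or
$\widehat\WW(\G,1)$.

{\rm(i)} Let $\G=\Z$ and $n=1$. If $V$ is uniformly bounded, then
\[
V\cong V^0\oplus A_{p,G}\oplus\overline A_{p',G'}
\tag{1.5}
\]
for a trivial module $V^0$ and some $p,p',G,G'$; in particular $C$ acts as
zero. If $V$ is irreducible, then it is a highest weight module, a lowest
weight module, or a module of the intermediate series.

{\rm(ii)} If $\G$ is not isomorphic to $\Z$, then $V$ always has the form
{\rm(1.5)}. Hence it is the direct sum of a trivial module and a uniformly
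bounded one, and if it is irreducible and nontrivial, it belongs to the
intermediate series.}
\medskip

In [8], part (i) is obtained by solving a system of equations in
noncommuting matrices, with the help of known results on Virasoro modules
and highest weight modules. Part (ii) is reduced to (i) by means of results
on generalized Virasoro algebras. The closest work to ours is the recent
paper of Chen, Chen, Liu and Su [1]. It classifies the irreducible
quasifinite modules over the subalgebras $\WW(\Z,1)q(D)$, $q\ne0$, and so
reproves the irreducible case of (i). There the action is split into root
operators, which give a representation of a sum of copies of
$\mathfrak{sl}(\infty)$. This representation is shown to be integrable,
its weights are found by $\mathfrak{sl}_2$-theory and the Weyl group, and
the remaining operators are then determined.

We use the same root operators $x_{ab}$, but replace all of this
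representation theory by one identity:
\[
x_{ab}\,y_{cd}=0\qquad\text{if }b\ne c\text{ and }a\ne d.
\]
It follows directly from the finite dimension of the spaces $V_\gamma$
(Proposition 2.3), and it yields (1.5) for the whole module at once
(Proposition 2.4). No weights or extensions have to be computed, the
central element needs no separate treatment, and (ii) takes only a few more
lines. Apart from linear algebra, we quote only the Nullstellensatz and the
Chinese remainder theorem.

Several ingredients are borrowed, although all are proved below.
Proposition 2.1 is from [8]; our proof shortens the arguments of [8] and
[1, Lemma 3.2], and dispenses with the PBW theorem. Proposition 2.2 is the
version for arbitrary $\G$ and $n$ of [1, Lemmas 2.3 and 4.2]. The
polynomial ideals in it, and the link with infinite matrices, go back to
[4]. The idea that moving two indices produces too many weights appears in
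the proof of [1, Theorem 4.1], where the moves are made by the Weyl group.
Using matrix units to separate a homomorphism from an anti-homomorphism is
a classical device of ring theory [2,5].

\head{Remark 1.2.}
Any summand in (1.5) may be zero, so we allow $p=0$ and $p'=0$. Uniform
boundedness enters only through the inequality (2.4) below. For $\G=\Z$,
the weaker assumption $\dim V_j=o(|j|)$ is therefore enough for (1.5).
\medskip

Section 2 contains the proof of (i). Propositions 2.2--2.4 are proved
there for every $\G$, and Section 3 deduces (ii) from them.

\sect{2. \ PROOF OF THEOREM 1.1(i)}

Let $\LL$ denote $\WW$ or its central extension, and let $\rho$ be the
action of $\LL$ on a quasifinite module $V$. For $\beta\ne0$ the difference
operator $\Delta_\beta f=f(D+\beta)-f(D)$ maps $R$ onto $R$, and
\[
[t^\alpha f,t^\beta]=t^{\alpha+\beta}\Delta_\beta f,
\tag{2.1}
\]
up to a multiple of $C$ when $\alpha+\beta=0$. In the extension we also
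have $[t^\beta,t^{-\beta}]=\beta C$. Consequently $\LL=[\LL,\LL]$, and
$\LL$ is generated by the $\WW_\alpha$ with $\alpha\ne0$. The subalgebra
$\LL_0$ of degree zero is abelian, and $1\in R$ is central in $\LL$.

\head{Proposition 2.1.}
{\it Let $\G=\Z$ and let $V$ be irreducible. Then $V$ is a highest weight
module, a lowest weight module, or uniformly bounded.}

\pf{Proof.}
If $\rho(t)$ and $\rho(t^{-1})$ are both injective, then all $V_j$ have the
same dimension. Suppose that $\rho(t)v=0$ for a homogeneous $v\ne0$; the
case of $t^{-1}$ is the same with all degrees reversed. Shift the grading
so that $v\in V_0$.

By (2.1), $(\ad t)^k$ maps $R$ onto $\WW_k$ and kills the space $R_{<k}$ of
polynomials of degree less than $k$. Moreover
$\rho((\ad t)^kf)v=\rho(t)^k\rho(f)v$. Since $\dim V_0<\infty$, we have
$\rho(R)v=\rho(R_{<k})v$ for all large $k$, and then
\[
\WW_kv=\rho(t)^k\rho(R)v=\rho(t)^k\rho(R_{<k})v=0.
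\]
The vectors killed by $\WW_k$ for all large $k$ form a graded submodule,
which must be $V$. So there is $m\ge1$ such that $V_0$ lies in
$K=\{w\in V\mid\WW_kw=0\text{ for all }k\ge m\}$.

Clearly $\WW_1K\subset K$. If $w\in K\cap V_m$, then $\WW_{m+1}$ kills both
$w$ and $\rho(t^{-m})w\in V_0$, so $\WW_1w=[\WW_{m+1},t^{-m}]w=0$. Thus
applying $\WW_1$ to $v$ repeatedly gives zero after at most $m+1$ steps,
and $\{w\in V_j\mid\WW_1w=0\}\ne0$ for some $j$. This space is stable under
$\LL_0$, so it contains a common eigenvector of $\LL_0$. That vector is
killed by every $\WW_k$ with $k>0$, because $\WW_{k+1}=[t,\WW_k]$, and it
generates $V$.
\eop

From here on $\G$ and $n$ are arbitrary. Decompose
$V=\bigoplus_{\lambda\in R^*}V^\lambda$ into generalized eigenspaces of the
commuting operators $\rho(R)$; each $V^\lambda$ is graded. An operator has
\emph{weight} $\mu$ if it maps every $V^\lambda$ into $V^{\lambda+\mu}$.
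For $a\in\F^n$ let $e_a\in R^*$ be evaluation at $a$, with kernel $\mm_a$.
The $e_a$ are linearly independent.

Let $a,b\in\F^n$ with $a-b\in\G\setminus\{0\}$; this condition is
understood whenever $ab$ is used as a double subscript. For
$x\in\WW_{a-b}$, the \emph{root operator} $x_{ab}$ is the component of
$\rho(x)$ of weight $e_a-e_b$. That is, for $v\in V^\lambda$, the vector
$x_{ab}v$ is the projection of $\rho(x)v$ to $V^{\lambda+e_a-e_b}$. The
operator $x_{ab}$ has degree $a-b$.

\head{Proposition 2.2.}
{\it {\rm(a)} If $x\in\WW_\alpha$ and $\alpha\ne0$, then
$\rho(x)=\sum_{b\in\F^n}x_{b+\alpha,b}$, the sum being finite on each
vector.

{\rm(b)} $[x_{ab},y_{cd}]=0$ if $b\ne c$ and $a\ne d$.

{\rm(c)} $[x_{ab},y_{bc}]=(xy)_{ac}$ if $a\ne c$, where $xy$ is the product
in $\AW$.}

\pf{Proof.}
Let $U$ be a sum of finitely many $V_\gamma$, and fix finitely many degrees
$\alpha\ne0$. For each of them, $\{f\in R\mid\rho(t^\alpha f)U=0\}$ has
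finite codimension in $R$. It is an ideal, because $U$ is stable under
$\rho(R)$, $[h,t^\alpha f]=t^\alpha(\Delta_\alpha h)f$ for $h\in R$, and
$\Delta_\alpha$ is onto. By the Nullstellensatz all these ideals contain
$J=\bigcap_{s\in S}\mm_s^k$ for some $k\ge1$ and some finite
$S\subset\F^n$, which we are free to enlarge. For $b\in S$ choose
$\ve_b\in R$ with $\ve_b\equiv\delta_{b,s}\pmod{\mm_s^k}$ for all $s\in S$.

Let $x=t^\alpha f$. Then $\rho(x)=\sum_{b\in S}\rho(x\ve_b)$ on $U$. For
$\mu=e_{b+\alpha}-e_b$ and $h\in R$ we have $\mu(h)=(\Delta_\alpha h)(b)$,
so
\[
(\ad h-\mu(h))^k(x\ve_b)
=t^\alpha(\Delta_\alpha h-\mu(h))^kf\ve_b\in t^\alpha J .
\]
Hence $\rho(x\ve_b)$ has weight $\mu$ on $U$. This proves (a), and also
\[
x_{b+\alpha,b}=\rho(x\ve_b)\quad\text{on }U\qquad(b\in S).
\tag{2.2}
\]
In particular, on $U$ this operator depends only on $f$ modulo $\mm_b^k$.

For (b), take $U=V_\gamma+V_{\gamma+a-b}+V_{\gamma+c-d}$ and $S\ni b,d$. As
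degrees take $a-b$, $c-d$ and, if it is nonzero, their sum. By (2.2),
$[x_{ab},y_{cd}]$ agrees on $V_\gamma$ with $\rho(z)$, where
$z=[x\ve_b,y\ve_d]$. The former has weight $e_a+e_c-e_b-e_d$, in which
nothing cancels. The components of $\rho(z)$ have weights of the form
$e_r-e_s$ by (a), or weight $0$ if $z\in\LL_0$. So both operators vanish on
$V_\gamma$.

In the same way, $[x_{ab},y_{bc}]$ agrees on $V_\gamma$ with $\rho(z)$, and
hence by its weight with $z_{ac}$, where now
\[
z=[x\ve_b,y\ve_c]=(xy)\,\ve_b(D+b-c)\,\ve_c-(y\ve_cx)\,\ve_b .
\]
Modulo $\mm_c^k$ we have $\ve_b(D+b-c)\ve_c\equiv1$ and $\ve_b\equiv0$.
Therefore $z_{ac}=(xy)_{ac}$ on $V_\gamma$.
\eop

Put $E_{ab}=\{x_{ab}\mid x\in\WW_{a-b}\}$. Products and brackets of such
spaces mean linear spans. Since $\WW_{a-r}\WW_{r-b}=\WW_{a-b}$ in $\AW$,
part (c) gives
\[
E_{ab}=[E_{ar},E_{rb}]
\qquad\text{for distinct $a,b,r$ in one coset of $\G$.}
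\tag{2.3}
\]

\head{Proposition 2.3.}
{\it Suppose that for every $\gamma\in\G$ there is
$\alpha\in\G\setminus\{0\}$ with
\[
|\G/\Z\alpha|\ge\dim V_{\gamma+\alpha}+\dim V_{\gamma-\alpha}+6.
\tag{2.4}
\]
Then}
\[
E_{ab}E_{cd}=0\qquad\text{\it whenever $b\ne c$ and $a\ne d$.}
\tag{2.5}
\]

\pf{Proof.}
Fix $v\in V_\gamma\cap V^\lambda$ and take $\alpha$ as in (2.4). Call
$s\in\F^n$ \emph{bad} if $E_{s+\alpha,s}v\ne0$ or $E_{s-\alpha,s}v\ne0$.
The subspaces $E_{s+\alpha,s}v$ of $V_{\gamma+\alpha}$ have different
weights for different $s$, and likewise for $-\alpha$. So at most
$\dim V_{\gamma+\alpha}+\dim V_{\gamma-\alpha}$ points are bad. By (2.4) we
can choose two different cosets $\ell\subset a+\G$ and $\ell'\subset c+\G$
of $\Z\alpha$ which contain no bad point and none of $a,b,c,d$.

Let $(X_r)_{r\in\ell}$ be either of the families $(E_{ar})$, $(E_{rb})$,
and let $(Y_s)_{s\in\ell'}$ be either of the families $(E_{cs})$,
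$(E_{sd})$. Since $b\ne c$ and $a\ne d$, Proposition 2.2(b) shows that
$X_r$ commutes with $Y_s$. We claim that
\[
X_rY_sv=0\qquad(r\in\ell,\ s\in\ell').
\tag{2.6}
\]

First, (2.6) holds for all pairs $(r,s)$ if it holds for one. Indeed, for
$r'=r\pm\alpha$, (2.3) gives $X_{r'}=[X_r,Z]$ with $Z=E_{rr'}$ or
$Z=E_{r'r}$. The space $Z$ kills $v$ and commutes with $Y_s$, so
$X_{r'}Y_sv\subset ZX_rY_sv$. Thus vanishing at $(r,s)$ implies vanishing
at $(r\pm\alpha,s)$. As $X_r$ and $Y_s$ commute, the same applies to $s$.

Next consider the spaces $X_{r+k\alpha}Y_{s\pm k\alpha}v$ for $k\in\Z$,
with the sign chosen so that their degree does not depend on $k$. Up to a
constant term, their weights are $\pm e_{r+k\alpha}\pm e_{s\pm k\alpha}$,
with signs independent of $k$. These weights are pairwise different,
because $\ell\cap\ell'=\emptyset$. All the spaces lie in one
finite-dimensional component of $V$, so one of them is zero. This proves
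(2.6).

Finally, $E_{ab}E_{cd}=[E_{ar},E_{rb}]\,[E_{cs},E_{sd}]$ lies in a sum of
four products $X'_rX_rY'_sY_s=X'_rY'_sX_rY_s$, where $X',Y'$ denote the
families other than $X,Y$. Each product kills $v$ by (2.6).
\eop

\head{Proposition 2.4.}
{\it If {\rm(2.5)} holds, then $V$ has the form {\rm(1.5)}.}

\pf{Proof.}
\emph{Step 1: two submodules.} For $a\in\F^n$ define the graded subspaces
\[
P_a=\{u\in V\mid E_{rs}u=0\text{ whenever }s\ne a\},\qquad
N_a=\{u\in V\mid E_{rs}u=0\text{ whenever }r\ne a\}.
\]
For distinct $a,b,c$ in one coset of $\G$ we claim that
\[
E_{ab}P_b\subset P_a,\quad E_{ab}E_{bc}V\subset P_a,\qquad
E_{ba}N_b\subset N_a,\quad E_{ba}E_{cb}V\subset N_a.
\tag{2.7}
\]
Let $u$ lie in $P_b$ or in $E_{bc}V$. By definition or by (2.5),
$E_{as}u=E_{bs}u=0$ for $s\ne a,b$. Now consider $E_{rs}E_{ab}u$ with
$s\ne a$. If $r\ne b$, it is zero by (2.5). If $r=b$, then $s\ne a,b$, and
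(2.3) gives $E_{bs}E_{ab}u\subset E_{ab}E_{bs}u+E_{as}u=0$. This proves the
first two inclusions. The other two follow by transposing all double
subscripts, which preserves (2.3) and (2.5).

By (2.7), $P=\sum_aP_a$ and $N=\sum_aN_a$ are stable under all root
operators, and
\[
E_{ac}V\subset E_{ab}E_{bc}V+E_{bc}E_{ab}V\subset P_a+N_c .
\]
Since $\LL$ is generated in nonzero degrees, Proposition 2.2(a) shows that
$P$ and $N$ are submodules and that $\LL V\subset P+N$.

\smallskip
\emph{Step 2: multiplicativity.} Let $x\in\WW_\alpha$ and $y\in\WW_\beta$,
with $\alpha,\beta,\alpha+\beta\ne0$. For $u\in P_c$ put $b=c+\beta$ and
$a=b+\alpha$. Then $\rho(y)u=y_{bc}u\in P_b$ and $x_{ab}u=0$, so
\[
\rho(x)\rho(y)u=x_{ab}y_{bc}u=[x_{ab},y_{bc}]u=(xy)_{ac}u=\rho(xy)u.
\]
For $u\in N_a$ put $b=a-\beta$ and $c=b-\alpha$. Then similarly
\[
\rho(x)\rho(y)u=x_{bc}y_{ab}u=-[y_{ab},x_{bc}]u=-\rho(yx)u.
\]
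Thus $\varphi(x)=\rho(x)|_P$ and $\varphi(x)=-\rho(\tau x)|_N$ both satisfy
\[
\varphi(x)\varphi(y)=\varphi(xy)
\qquad\text{if $x$, $y$ and $xy$ have nonzero degrees.}
\tag{2.8}
\]

The restriction on degrees is removed as follows. For $x\in\WW_\alpha$,
with $\alpha$ arbitrary, put
$\pi(x)=\varphi(t^\gamma)\varphi(t^{-\gamma}x)$, where $\gamma\ne0,\alpha$.
If $\gamma'\ne\gamma$ is another choice, then (2.8) shows that both
definitions equal
$\varphi(t^{\gamma'})\varphi(t^{\gamma-\gamma'})\varphi(t^{-\gamma}x)$. So
$\pi$ is well defined, and $\pi(x)=\varphi(x)$ if $\alpha\ne0$. Given also
$y\in\WW_\beta$, choose $\gamma\ne0,\alpha,\alpha+\beta$ and
$\delta\ne0,\beta,\gamma-\alpha$. By (2.8),
\begin{align*}
\pi(x)\pi(y)
&=\varphi(t^\gamma)\varphi(t^{-\gamma}x)\varphi(t^\delta)
  \varphi(t^{-\delta}y)\\
&=\varphi(t^\gamma)\varphi(t^{-\gamma}xt^\delta)\varphi(t^{-\delta}y)
 =\varphi(t^\gamma)\varphi(t^{-\gamma}xy)=\pi(xy).
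\end{align*}
Hence $\pi$ makes $P$ and $N$ into graded $\AW$-modules, possibly not
unital. Letting $C$ act as zero, we obtain representations $\pi$ on $P$ and
$-\pi\circ\tau$ on $N$ of the Lie algebra $\LL$. They agree with $\rho$ in
nonzero degrees, and therefore on all of $\LL$.

\smallskip
\emph{Step 3: splitting.} The operator $\kappa=\rho(1)$ has degree zero and
commutes with $\rho(\LL)$. It equals the idempotent $\pi(1)$ on $P$, and
$-\pi(1)$ on $N$. So $V^+=\kappa P$ and $V^-=\kappa N$ are unital
$\AW$-modules under $\pi$, they contain $\LL P$ and $\LL N$ respectively,
and $\kappa=\pm1$ on $V^\pm$. Since $\LL=[\LL,\LL]$, Step 1 gives
\[
\LL V\subset\LL(P+N)\subset V^+\oplus V^- .
\]
In particular $\kappa$ maps $V$ into $V^+\oplus V^-$, on which it is
bijective. Hence $V=V^0\oplus V^+\oplus V^-$ with $V^0=\ker\kappa$, and
$\LL V^0\subset V^0\cap(V^+\oplus V^-)=0$.

On a unital quasifinite $\AW$-module every $t^\beta$ is invertible. Choose
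a basis $Y_0$ of the component of degree zero, put $Y_\beta=t^\beta Y_0$,
and define commuting matrices $G_i$ by $D_iY_0=Y_0G_i$. By (1.1),
\[
(t^\alpha f)Y_\beta=t^{\alpha+\beta}f(D+\beta)Y_0
=Y_{\alpha+\beta}f(\beta+G),
\]
which is (1.3). As $\rho=\pi$ on $V^+$ and $\rho=-\pi\circ\tau$ on $V^-$,
we conclude that $V^+\cong A_{p,G}$ and $V^-\cong\overline A_{p',G'}$.
\eop

\pf{Proof of Theorem 1.1(i).}
If $\dim V_j\le M$ for all $j\in\Z$, then $\alpha=2M+6$ satisfies (2.4),
and Propositions 2.3 and 2.4 give (1.5). Now let $V$ be irreducible and
neither a highest nor a lowest weight module. Then $V$ is nontrivial, and
it is uniformly bounded by Proposition 2.1. By (1.5) it is $A_{p,G}$ or
$\overline A_{p,G}$, and irreducibility forces $p=1$.
\eop

\sect{3. \ PROOF OF THEOREM 1.1(ii)}

Let $\G\not\cong\Z$ and take any $\alpha\in\G\setminus\{0\}$. If
$\G/\Z\alpha$ had finite order $m$, multiplication by $m$ would embed the
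torsion-free group $\G$ in $\Z\alpha$, and $\G$ would be infinite cyclic.
So $\G/\Z\alpha$ is infinite, and (2.4) holds for every quasifinite module
$V$. Propositions 2.3 and 2.4 now give (1.5). The last two summands there
are uniformly bounded. If $V$ is irreducible and nontrivial, it equals one
of them and has components of dimension one, so it belongs to the
intermediate series.
\eop

\sect{REFERENCES}

{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{1pt}
\item H.~Chen, Y.~Chen, Y.~Liu and Y.~Su, Quasifinite modules for
polynomial ideals of differential operators on the circle,
arXiv:2612.17095 (2026).
\item N.~Jacobson and C.~E.~Rickart, Jordan homomorphisms of rings,
{\it Trans.\ Amer.\ Math.\ Soc.} {\bf69} (1950), 479--502.
\item V.~G.~Kac and D.~H.~Peterson, Spin and wedge representations of
infinite-dimensional Lie algebras and groups,
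{\it Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.} {\bf78} (1981), 3308--3312.
\item V.~G.~Kac and A.~Radul, Quasifinite highest weight modules over the
Lie algebra of differential operators on the circle,
{\it Comm.\ Math.\ Phys.} {\bf157} (1993), 429--457.
\item W.~S.~Martindale, Lie isomorphisms of primitive rings,
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf14} (1963), 909--916.
\item O.~Mathieu, Classification of Harish-Chandra modules over the
Virasoro Lie algebra, {\it Invent.\ Math.} {\bf107} (1992), 225--234.
\item Y.~Su, 2-Cocycles on the Lie algebras of generalized differential
operators, {\it Comm.\ Algebra} {\bf30} (2002), 763--782.
\item Y.~Su, Classification of quasifinite modules over the Lie algebras of
Weyl type, {\it Adv.\ Math.} {\bf174} (2003), 57--68.
\item Y.~Su, Classification of quasifinite modules over Lie algebras of
matrix differential operators on the circle,
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf133} (2005), 1949--1957.
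\item Y.~Su and B.~Xin, Classification of quasifinite $\WW_\infty$-modules,
{\it Israel J.\ Math.} {\bf151} (2006), 223--236.
\item K.~Zhao, The classification of a kind of irreducible Harish-Chandra
modules over algebras of differential operators (in Chinese),
{\it Acta Math.\ Sinica} {\bf37} (1994), 332--337.
\end{enumerate}}
\end{document}
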